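\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\MC}{\mathrm{MaxCut}}

\begin{document}

\title{Inapproximability of $\ell_1\to\ell_2$ Subspace Distortion\\ from a Single Heavy-Tailed Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of Bhattiprolu's theorem that the largest $\ell_2/\ell_1$ ratio in a real subspace is hard to approximate within almost polynomial factors. Our reduction is deterministic, so for deterministic algorithms it is enough to assume that NP does not have deterministic quasipolynomial time algorithms.

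The original proof tests closeness to the hypercube with a mixture of sparse gaussian measurements at logarithmically many scales, and then discretizes the mixture by a net argument. We use the single linear form $\sum_i \pm x_i/\sqrt{h_i}$, where the $h_i$ are uniformly random integers and the square roots are rounded up. The expected amount by which its magnitude exceeds $1$ controls the squared Euclidean distance from $x$ to the cube. The analysis needs only $4$-wise independence, so the reduction can list every outcome of the test. Apart from APX-hardness of Max-Cut, the proof is elementary and self-contained.

\section{Introduction}

For a nonzero vector $u\in\R^N$ and a nonzero subspace $U\subseteq\R^N$, write
\[
  \Delta_{1\to2}(u):=\sqrt N\cdot\frac{\|u\|_2}{\|u\|_1},
  \qquad
  \Delta_{1\to2}(U):=\sup_{u\in U\setminus\{0\}}\Delta_{1\to2}(u).
\]
The \emph{distortion} $\Delta_{1\to2}(U)$ lies between $1$ and $\sqrt N$, and it is large when $U$ contains an approximately sparse vector. Bhattiprolu~\cite{Bha26} recently proved that it is hard to approximate within $2^{\log^{1-\eps}N}$. We reprove this result in a slightly stronger form.

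\begin{theorem}[Deterministic Almost Polynomial Hardness of Distortion]\label{main}
Fix $\eps>0$. Suppose a polynomial time algorithm approximates $\Delta_{1\to2}(U)$ within a factor of $2^{\log^{1-\eps}N}$ for all subspaces $U\subseteq\R^N$. Then
\[
  \NP\subseteq\bigcup_{d\in\mathbb N}\mathrm{DTime}(n^{\log^d n}).
\]
If the algorithm is randomized with bounded error, the same holds with $\mathrm{BPTime}$ in place of $\mathrm{DTime}$.
\end{theorem}

\begin{remark}
The input may be a rational spanning set of $U$ or a rational system of equations for $U$, since Gaussian elimination converts between the two. Thus Theorem~\ref{main} contains the main theorem of~\cite{Bha26}. A footnote there anticipates that derandomization should be possible using samplers and Euclidean sections. Here it follows from the construction of the test.
\end{remark}

\subsection{Motivation}

Distortion arises in compressed sensing, in the study of small-set expansion~\cite{BBHKSZ12}, and in quadratic maximization over convex bodies~\cite{BLN21}. See~\cite{Bha26} for these connections and for the weaker or conditional hardness results that preceded it. The obstacle to a reduction is that the objective rewards sparse vectors, which local tests rarely notice. A simple way around this obstacle may be useful for other problems that share it.

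\section{Related Work: Multiscale Tests, Precision Sampling and Orlicz Norms}

\paragraph{The Multiscale Test.}
The only earlier proof of this hardness that we know is that of~\cite{Bha26}, and our outline comes from it. We use its idea of testing closeness to the cube by an affine $\ell_1$ expression, through the identity $|1+t|+|1-t|=2\max\{1,|t|\}$. We also follow it in giving the homogenizing variable a large weight and in amplifying by tensoring. The test and its analysis are different, and they remove four parts of that proof.
\begin{enumerate}
\item The mixture over sample sizes, the bucketing of coordinates and the comparison of gaussian tails are replaced by a one-variable integral and a pairwise independence bound. All scales are still present, but only implicitly, in the tail of one random variable.
\item Sampling, subgaussian concentration, the net argument and the singular value estimate are not needed. Our map is explicit, and both norms of its image are given by exact formulas.
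\item The separate affine problem, the logarithmic distortion bound and the case analysis of the homogenizing variable are not needed. Our soundness inequality holds on all of $\R^n$ and applies directly to the final subspace.
\item The theorem of Bri\"et, Regev and Saket~\cite{BRS15} and the rounding to $\{\pm1\}^n$ are replaced by Max-Cut and convexity.
\end{enumerate}

\paragraph{Heavy-Tailed Scalings.}
Dividing each coordinate by a power of a uniform random variable, with limited independence, is the precision sampling technique of streaming algorithms~\cite{AKO11,JST11}. The principle that an expected maximum of randomly scaled coordinates behaves like an Orlicz norm is due to Kwapie\'n and Sch\"utt~\cite{KS85} and to Gordon, Litvak, Sch\"utt and Werner~\cite{GLSW02}. Our soundness argument is an elementary instance of it. Enumerating $4$-wise independent signs is the classical explicit embedding of $\ell_2$ into $\ell_1$~\cite{LLR95}. What we add is that these ingredients, with the scaling factors capped at $1$, give a test for the cube that is accurate enough for a hardness reduction.

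\subsection{AI Methodology}
An AI system found the argument and wrote this text, starting from~\cite{Bha26}. The proofs have not been refereed or machine-checked.

\section{Proof Overview}

\subsection{Notational Conventions}
All norms are counting norms and logarithms are to base $2$. We write $\one$ for the all-ones vector, $\oplus$ for concatenation, and $t_+:=\max\{t,0\}$. The Euclidean distance from $x\in\R^n$ to the solid cube $[-1,1]^n$ is denoted $D(x)$, so that
\[
  D(x)^2=\sum_i(|x_i|-1)_+^2 .
\]

\subsection{Measuring $\ell_2$-Distance to the Cube with an $\ell_1$ Norm}

For a symmetric random vector $\xi\in\R^n$ we have
\begin{equation}\label{penalty}
  \E\,|1+\langle\xi,x\rangle|=1+P(x),
  \qquad\text{where}\quad
  P(x):=\E\,(|\langle\xi,x\rangle|-1)_+ .
\end{equation}
We want the penalty $P(x)$ to be roughly $D(x)^2/n$, up to a polylogarithmic factor. Reading one random coordinate does not achieve this: $x=\sqrt n\,e_1$ has $D(x)^2\approx n$ but would pay only about $1/\sqrt n$. The trouble is that $(|t|-1)_+$ grows linearly in $t$, and we need it to grow quadratically.

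\paragraph{A random threshold turns linear growth into quadratic growth.}
The identity
\[
  \int_1^\infty(|t|-a)_+\,da=\tfrac12(|t|-1)_+^2
\]
suggests dividing $x_i$ by a random $a_i\ge1$ whose density is proportional to $a$, up to a cutoff $A$. Then $\E(|x_i|/a_i-1)_+$ is about $(|x_i|-1)_+^2/A^2$ whenever $|x_i|\le A$.

\paragraph{All coordinates can be tested at once.}
We add up the terms $x_i/a_i$ with random signs, and take $A^2=n\cdot\mathrm{polylog}(n)$. If $\|x\|_2\le A/2$, a term that exceeds $1$ is usually the only one to do so. The individual penalties then add up to give $P(x)\gtrsim D(x)^2/A^2$. If $x$ lies in the cube, no term exceeds $1$ by itself, and $P(x)$ is much smaller than $n/A^2$.

\section{Explicit Construction of the Test}

Let $A\ge4\sqrt n$ be a power of two, and let $\F$ be the field with $A^2$ elements. Represent its elements as bit strings in an $\F_2$-basis, and also number them $1,\dots,A^2$. Fix distinct $\alpha_1,\dots,\alpha_n\in\F$. Pick independent uniformly random polynomials $f,g$ over $\F$ of degree at most $3$, and set
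\[
  h_i:=\text{the number of }f(\alpha_i),\qquad
  \sigma_i:=(-1)^{\text{first bit of }g(\alpha_i)},\qquad
  a_i:=\lceil\sqrt{h_i}\,\rceil,\qquad
  \xi_i:=\sigma_i/a_i .
\]
By interpolation, the $h_i$ are uniform and $4$-wise independent, as are the $\sigma_i$, and the two families are independent of each other. Adding to $g$ a constant whose first bit is $1$ negates $\xi$, so $\xi$ is symmetric. Moreover,
\begin{equation}\label{law}
  \Pr[a_i=j]=\frac{2j-1}{A^2}\quad(1\le j\le A),
  \qquad
  \kappa:=\E\,\xi_i^2=\frac1{A^2}\sum_{j=1}^A\frac{2j-1}{j^2}
  =\Theta\Big(\frac{\log A}{A^2}\Big).
\end{equation}
There are $m:=A^{16}$ pairs $(f,g)$. Let $\Xi\in\mathbb Q^{m\times n}$ have the corresponding vectors $\xi$ as its rows. It is computable in time $\mathrm{poly}(A)$.

\begin{theorem}[Heavy-Tailed Test for the Cube]\label{test}
With $P$ as in \eqref{penalty}, the following hold for every $x\in\R^n$.
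\begin{description}
\item[(Exact Norms):] $\|\one+\Xi x\|_1=m(1+P(x))$ and $\|\one+\Xi x\|_2^2=m(1+\kappa\|x\|_2^2)$.
\item[(Completeness):] If $x\in[-1,1]^n$, then $P(x)\le\sqrt3\,(\kappa n)^{3/2}$.
\item[(Soundness):] $D(x)^2\le2^{10}A^2\big(P(x)+P(x)^2\big)$.
\end{description}
\end{theorem}

\begin{proof}
The first norm formula is \eqref{penalty}. The second follows from $\E\,\xi=0$ and $\E\,\xi\xi^T=\kappa I$. For the other two claims put
\[
  X_i:=\sigma_ix_i/a_i,\qquad S:=\sum_iX_i,\qquad F:=(|S|-1)_+,
\]
so that $P(x)=\E F$. The $X_i$ are $4$-wise independent with mean zero. We write $\E_\sigma$ for expectation over the signs with the $a_i$ fixed.

\paragraph{Completeness.}
We may assume $x\ne0$. Let $Q:=\sum_iX_i^2>0$. It does not depend on the signs, and $\nu:=\E Q\le\kappa n$. Since $|X_i|\le1$, we have $F\le|S-X_i|$ for every $i$. Hence
\[
  \E[QF^2]\le\sum_i\E[X_i^2(S-X_i)^2]
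  =\sum_i\sum_{j\ne i}\E X_i^2\;\E X_j^2\le\nu^2 .
\]
Expanding the fourth power gives $\E_\sigma S^4\le3Q^2$, so $\E[S^4/Q]\le3\nu$. Finally $F\le S^2F$, because $F$ vanishes unless $|S|>1$. By Cauchy--Schwarz,
\[
  P(x)\le\E[S^2F]\le\E[S^4/Q]^{1/2}\,\E[QF^2]^{1/2}\le\sqrt3\,\nu^{3/2}.
\]

\paragraph{Soundness for $\|x\|_2\le A/2$.}
Let $Y_i:=(|x_i|/a_i-1)_+$. For every $i$ we have $\E_\sigma|S|\ge|\E_\sigma[\sigma_iS]|=|x_i|/a_i$, and so $\E_\sigma F\ge(\E_\sigma|S|-1)_+\ge Y_i$. Therefore
\begin{equation}\label{bonf}
  P(x)\ge\E\max_iY_i\ge\E\sum_iY_i\Big(1-\sum_{j\ne i}\mathbb I[Y_j>0]\Big).
\end{equation}
The second inequality holds pointwise: it is an equality if at most one $Y_i$ is positive, and otherwise its right side is at most $0$. By \eqref{law} and $|x_i|\le A$,
\[
  \E Y_i=\sum_{j=1}^A\frac{2j-1}{A^2}\cdot\frac{(|x_i|-j)_+}{j}
  \ge\frac1{A^2}\int_1^{A+1}(|x_i|-a)_+\,da
  =\frac{(|x_i|-1)_+^2}{2A^2}.
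\]
Also,
\[
  \sum_j\Pr[Y_j>0]\le\sum_j\Pr[h_j<x_j^2]\le\frac{\|x\|_2^2}{A^2}\le\frac14 .
\]
The $Y_i$ are pairwise independent, so \eqref{bonf} yields
\begin{equation}\label{short}
  P(x)\ge\frac34\cdot\frac{D(x)^2}{2A^2}\ge\frac{D(x)^2}{4A^2}.
\end{equation}

\paragraph{Soundness for $\|x\|_2>A/2$.}
Write $x=sy$ with $s>1$ and $\|y\|_2=A/2$. Then $D(y)\ge A/2-\sqrt n\ge A/4$, so $P(y)\ge1/64$ by \eqref{short}. Since $(s|t|-1)_+\ge s(|t|-1)_+$, we get $P(x)\ge s/64$. Thus
\[
  D(x)\le\|x\|_2=sA/2\le32A\cdot P(x).\qedhere
\]
\end{proof}

\section{Inapproximability of Subspace Distortion}

We first obtain an inverse polylogarithmic gap, and then amplify it.

\begin{proposition}[Inverse Polylogarithmic Gap]\label{gap}
There is a constant $c_0>0$ such that, given a subspace $U\subseteq\R^N$ and a rational $\beta>0$, it is NP-hard under deterministic reductions to distinguish between the following cases.
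\begin{description}
\item[(Completeness):] $\Delta_{1\to2}(U)^2\ge\beta\,(1+c_0/\log^7N)$.
\item[(Soundness):] $\Delta_{1\to2}(U)^2\le\beta$.
\end{description}
\end{proposition}

The one external result we use is the following standard consequence of the PCP theorem.

\begin{theorem}[APX-Hardness of Max-Cut \cite{PY91,ALMSS98}]\label{maxcut}
There is a rational constant $c\in(0,1)$ such that, given a graph $G$ with edge set $E$ and an integer $0\le t\le|E|$, it is NP-hard to distinguish $\MC(G)\ge t$ from $\MC(G)\le t-c|E|$.
\end{theorem}

Given $G$, let $n:=3|E|$ and $\rho:=2|E|+\MC(G)\le n$. For a real vector $w$ indexed by the vertices, define
\[
  Lw:=\bigoplus_{pq\in E}\Big(w_p,\;w_q,\;\frac{w_p-w_q}2\Big)\in\R^n,
\]
and let $V$ be the image of $L$.

\begin{lemma}[Max-Cut as a Section of the Cube]\label{section}
Some $x\in V\cap[-1,1]^n$ has $\|x\|_2^2=\rho$, and every $x\in V$ satisfies $\|x\|_2\le\sqrt\rho+2D(x)$.
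\end{lemma}

\begin{proof}
If $w$ is a sign vector, then $Lw\in[-1,1]^n$ and $\|Lw\|_2^2$ is $2|E|$ plus the size of the cut $w$. This proves the first claim. By convexity, it also shows that $\|Lw'\|_2\le\sqrt\rho$ whenever $\|w'\|_\infty\le1$. Now let $x=Lw$ be arbitrary. Clip the entries of $w$ to $[-1,1]$ to get $w'$, and put $e:=w-w'$. Then $|e_p|=(|w_p|-1)_+$, so
\[
  \|Le\|_2^2\le\frac32\sum_{pq\in E}(e_p^2+e_q^2)\le\frac32D(x)^2 .
\]
The second claim follows from $x=Lw'+Le$.
\end{proof}

\subsection{Reduction}

\noindent\textbf{Input:} An instance $(G,t)$ of Theorem~\ref{maxcut}, with $n,\rho,V$ as above. We assume that $n$ exceeds a sufficiently large constant.

\medskip
\noindent\textbf{Parameter Setting:} Let $k:=\lceil\log n\rceil$, and let $A$ be the least power of two with $A^2\ge nk^6$. Take $\Xi,m,\kappa$ as in Theorem~\ref{test}, and put $\mu:=\kappa/(1+k^2)$. By \eqref{law},
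\begin{equation}\label{params}
  \kappa n=\Theta(k^{-5}),\qquad \mu n=\Theta(k^{-7}),\qquad \mu A^2=\Theta(k^{-1}).
\end{equation}

\noindent\textbf{Output Instance:}
\[
  U:=\big\{(k\sqrt m\,z)\oplus(z\one+\Xi x)\;:\;z\in\R,\ x\in V\big\}\subseteq\R^{N},
  \qquad N:=m+1 .
\]
Since $\sqrt m=A^8$ is an integer and $A=\mathrm{poly}(n)$, a rational spanning set of $U$ is computable in polynomial time. Note that $\log N=\Theta(k)$.

\begin{proof}[Proof of Proposition~\ref{gap}]
Vectors with $z\ne0$ are dense in $U$, and each can be rescaled to have $z=1$. For $u=(k\sqrt m)\oplus(\one+\Xi x)$, the exact norm formulas give
\[
  \|u\|_2^2=m(1+k^2)(1+\mu\|x\|_2^2),
  \qquad
  \|u\|_1=(m+k\sqrt m)(1+\theta P(x)),
\]
where $\theta:=m/(m+k\sqrt m)\in[\frac12,1]$. With the rational number $Z:=Nm(1+k^2)/(m+k\sqrt m)^2$, it follows that
\[
  \Delta_{1\to2}(U)^2=Z\cdot\sup_{x\in V}R(x),
  \qquad
  R(x):=\frac{1+\mu\|x\|_2^2}{(1+\theta P(x))^2}.
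\]
We show that
\begin{equation}\label{value}
  \sup_{x\in V}R(x)=1+\mu\,(\rho\pm o(n)).
\end{equation}

\paragraph{Lower bound.}
Take $x\in V\cap[-1,1]^n$ with $\|x\|_2^2=\rho$. By completeness in Theorem~\ref{test} and by \eqref{params}, $P(x)=O(k^{-15/2})=o(\mu n)$. Since $\mu\rho\le1$,
\[
  R(x)\ge(1+\mu\rho)(1-2P(x))\ge1+\mu\rho-4P(x)=1+\mu(\rho-o(n)).
\]

\paragraph{Upper bound.}
Let $\gamma:=2^{15}\mu A^2$, which is $O(1/k)$ and hence at most $1$. Fix any $x\in V$, and abbreviate $D=D(x)$ and $P=P(x)$. Lemma~\ref{section} and the AM--GM inequality give
\[
  \|x\|_2^2\le\rho+4\sqrt n\,D+4D^2\le\rho+\gamma n+8D^2/\gamma .
\]
By soundness in Theorem~\ref{test} and $\theta\ge\frac12$,
\[
  \frac{8\mu D^2}{\gamma}=\frac{D^2}{2^{12}A^2}\le\frac{P+P^2}4\le(1+\theta P)^2-1 .
\]
Together these give $1+\mu\|x\|_2^2\le(1+\theta P)^2+\mu(\rho+\gamma n)$. Hence $R(x)\le1+\mu(\rho+\gamma n)$, which completes the proof of \eqref{value}.

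\paragraph{The gap.}
For large $n$, the error $o(n)$ in \eqref{value} is at most $c|E|/3$. Set
\[
  \beta:=Z\Big(1+\mu\big(2|E|+t-\tfrac23c|E|\big)\Big)\le2Z .
\]
If $\MC(G)\le t-c|E|$, then $\Delta_{1\to2}(U)^2\le\beta$. If $\MC(G)\ge t$, then
\[
  \Delta_{1\to2}(U)^2\ge\beta+Z\mu c|E|/3\ge\beta\,(1+\mu c|E|/6).
\]
Finally, $\mu|E|=\Theta(1/\log^7N)$ by \eqref{params}.
\end{proof}

\subsection{Amplifying the Gap}

The next fact is known (see \cite{BGGLT23,Bha26}), and we include its short proof.

\begin{proposition}[Distortion Is Multiplicative]\label{tensor}
For nonzero subspaces $U\subseteq\R^N$ and $U'\subseteq\R^{N'}$,
\[
  \Delta_{1\to2}(U\otimes U')=\Delta_{1\to2}(U)\cdot\Delta_{1\to2}(U').
\]
\end{proposition}

\begin{proof}
The vectors $u\otimes u'$ give the lower bound. For the upper bound, let $\lambda,\lambda'$ be the largest $\ell_2/\ell_1$ ratios in $U,U'$. An element of $U\otimes U'$ is a matrix $M$ with columns $M_{*j}\in U$ and rows $M_{i*}\in U'$. Taking norms and absolute values entrywise,
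\[
  \|M\|_2\le\lambda'\Big(\sum_i\|M_{i*}\|_1^2\Big)^{1/2}
  =\lambda'\,\Big\|\sum_j|M_{*j}|\Big\|_2
  \le\lambda'\sum_j\|M_{*j}\|_2
  \le\lambda\lambda'\|M\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\eps<1$. Given an instance $(U,\beta)$ of Proposition~\ref{gap}, let $r:=\lceil\log N\rceil^{\lceil9/\eps\rceil}$ and form $U^{\otimes r}\subseteq\R^{N^r}$. Kronecker products and Gaussian elimination produce either description of this subspace in deterministic quasipolynomial time.

By Proposition~\ref{tensor}, its distortion is at most $\beta^{r/2}$ in the soundness case, and at least $\beta^{r/2}\cdot2^{\Omega(r/\log^7N)}$ in the completeness case. Since $r^\eps\ge\log^9N$, the approximation factor in dimension $N^r$ is
\[
  2^{(r\log N)^{1-\eps}}\le2^{r/\log^8N}.
\]
For large $N$, the square of this factor is smaller than the gap. One call to the approximation algorithm therefore distinguishes the two cases, and every language in $\NP$ can be decided in quasipolynomial time. The only randomness used is that of the approximation algorithm, if any.
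\end{proof}

\end{document}
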